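\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\loc}{\rightsquigarrow}
\newcommand{\sumj}{\sum_{j\ne0}}

\begin{document}

\title[Full non-degeneracy of multi-bump solutions]
{Full non-degeneracy and Morse index of multi-bump solutions for the prescribed scalar curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of
\[
-\Delta u=K(|y|)u^{2^*-1},\quad u>0\ \text{ in }\R^N,\quad u\in D^{1,2}(\R^N),
\]
which have a large number $k$ of bubbles at the vertices of a regular polygon, near a local maximum of $K$ of order $m$. For $m=2$ and $N\ge5$, Guo, Musso, Peng and Yan proved that they are non-degenerate among functions with the symmetries of the polygon. We show that the kernel of the linearized operator in the whole of $D^{1,2}(\R^N)$ is generated by rotations, and we compute the Morse index, for all $N\ge3$ and all admissible $m$ outside the interval $[\frac{N-2}{2^{N-2}},\frac{N-2}{N-1}]$. For every $m$ in this interval we construct a counterexample.
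\end{abstract}

\maketitle

\section{Introduction}

In stereographic coordinates, the problem of prescribing a rotationally symmetric scalar curvature on $\mathbb S^N$, $N\ge3$, reads
\begin{equation}\label{eq}
-\Delta u=K(|y|)u^{2^*-1},\quad u>0\ \text{ in }\R^N,\quad u\in D^{1,2}(\R^N),
\end{equation}
with $2^*=\frac{2N}{N-2}$. See \cite{BC,Li,WY} for background. We work under the following assumption.

\smallskip
(K): $K$ is positive, bounded and measurable, and there are $r_0>0$ and $c_0>0$ such that
\begin{equation}\label{K}
K(r)=1-c_0|r-r_0|^m+o(|r-r_0|^m)\quad\text{as }r\to r_0,
\end{equation}
where
\begin{equation}\label{range}
0<m<N-2\ \text{ if }N\ge4,\qquad \tfrac12\le m<1\ \text{ if }N=3.
\end{equation}

We first recall the solutions found by Wei and Yan \cite{WY}. Their building blocks are the solutions of \eqref{eq} for $K\equiv1$,
\[
U_{x,\mu}(y)=\frac{c_N\mu^{\frac{N-2}2}}{(1+\mu^2|y-x|^2)^{\frac{N-2}2}},\qquad c_N=\bigl(N(N-2)\bigr)^{\frac{N-2}4},\qquad U:=U_{0,1}.
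\]
Let $\cR$ be the rotation by $2\pi/k$ in the $(y_1,y_2)$-plane. With $j$ running over the integers in $(-k/2,k/2]$, put
\[
x_j=\cR^j(re_1),\qquad W_{r,\mu}=\sum_jU_{x_j,\mu},
\]
\[
H_s=\bigl\{u:\ u\circ\cR=u,\ u\text{ is even in }y_2,\dots,y_N\bigr\}.
\]
The relevant parameters are those with
\begin{equation}\label{par}
\mu_k(r_k-r_0)\to0,\qquad
\mu_k^{N-2-m}\sim\begin{cases}k^{N-2},&N\ge4,\\ k\log k,&N=3,\end{cases}
\end{equation}
where $a\sim b$ means that $a/b$ stays between two positive constants.

\medskip
{\bf Theorem A} (\cite{WY}). {\it Let $N\ge5$ and $2\le m<N-2$. Assume (K), with a remainder $O(|r-r_0|^{m+\vartheta})$, $\vartheta>0$, in \eqref{K}. Then for every large $k$, \eqref{eq} has a solution $u_k\in H_s$ with
\begin{equation}\label{WY}
|u_k-W_{r_k,\mu_k}|\le o(1)\sum_j\frac{\mu_k^{\frac{N-2}2}}{(1+\mu_k|y-x_j|)^{\frac{N-2}2+\tau}},
\end{equation}
where $r_k,\mu_k$ satisfy \eqref{par} and $\tau$ is some constant larger than $1-\frac m{N-2}$.}
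\medskip

The linearized operator
\[
L_k\xi=-\Delta\xi-(2^*-1)K(|y|)u_k^{2^*-2}\xi
\]
was studied by Guo, Musso, Peng and Yan \cite{GMPY1,GMPY2} by means of local Pohozaev identities. They used the following result to attach a second ring of bubbles to $u_k$.

\medskip
{\bf Theorem B} (\cite[Theorem 1.1]{GMPY2}). {\it In Theorem A, let $m=2$ and $\vartheta=1$. If $k$ is large, then $L_k\xi=0$ has no nonzero solution in $H_s\cap D^{1,2}(\R^N)$.}
\medskip

Polyharmonic and fractional versions are given in \cite{GH,DG}. The restriction to $H_s$ means that all the bubbles are perturbed in the same way, so that only two of their $(N+1)k$ parameters are tested. Outside $H_s$ there is a kernel. Indeed, with $X_{ab}=y_a\partial_b-y_b\partial_a$, the invariance of \eqref{eq} under rotations produces the $2N-3$ elements
\begin{equation}\label{rot}
X_{12}u_k,\qquad X_{1a}u_k,\quad X_{2a}u_k,\quad a=3,\dots,N.
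\end{equation}
In this paper we ask whether there are any others.

Our answer uses very little information on $u_k$. We call solutions $u_k\in H_s$ of \eqref{eq}, given for infinitely many $k$, a \emph{bubbling sequence} if for some $r_k,\mu_k$ satisfying \eqref{par},
\begin{equation}\label{bub}
u_k\le CW_{r_k,\mu_k},\qquad \mu_k^{-\frac{N-2}2}u_k(x_0+\mu_k^{-1}\,\cdot\,)\to U\ \text{ locally uniformly}.
\end{equation}
The solutions in Theorems A and B form bubbling sequences (Lemma~\ref{lWY}), and bubbling sequences exist under (K) alone (Proposition~\ref{pex}). The range \eqref{range} is the natural one. The condition $m<N-2$ is needed in \eqref{par}. If $N=3$ and $m<\frac12$, then \eqref{par}, \eqref{bub} and Green's formula would give $u_k\ge ck\mu_k^{-1/2}\to\infty$ on a fixed ball where $K\ge\frac12$. This is impossible, since $\inf Ku_k^4$ cannot exceed the first Dirichlet eigenvalue of that ball.

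Let
\[
\mathcal I_N=\Bigl[\frac{N-2}{2^{N-2}},\ \frac{N-2}{N-1}\Bigr],
\]
so that $\mathcal I_3=\{\frac12\}$, $\mathcal I_4=[\frac12,\frac23]$ and $\mathcal I_5=[\frac38,\frac34]$. Our main result is as follows.

\begin{theorem}\label{th1}
Let $N\ge3$, assume (K) with $m\notin\mathcal I_N$, and let $(u_k)$ be a bubbling sequence. Then the following hold for all large $k$.
\begin{itemize}
\item[(i)] The kernel of $L_k$ in $D^{1,2}(\R^N)$ has dimension $2N-3$ and is spanned by \eqref{rot}.
\item[(ii)] The Morse index of $L_k$ in $D^{1,2}(\R^N)$ equals $2k+N-2$ if $m>\frac{N-2}{N-1}$, and $3k+N-3$ if $m<\frac{N-2}{2^{N-2}}$.
\item[(iii)] $\inf\bigl\{\|L_k\xi\|_{(D^{1,2})'}:\ \|\nabla\xi\|_{L^2}=1,\ \xi\perp\ker L_k\bigr\}\sim\mu_k^{-m-2}$.
\end{itemize}
\end{theorem}

As $\mathcal I_N\subset(0,1)$, this covers every solution of Theorem A. It contains Theorem B, because no nonzero combination of the functions \eqref{rot} lies in $H_s$. In fact, the conclusion of Theorem B holds for every $m$ in \eqref{range}, by Proposition~\ref{pcount}(a). In Theorem~\ref{th1}, on the contrary, no point can be removed from $\mathcal I_N$.

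\begin{theorem}\label{th2}
Let $N\ge3$ and assume (K) with $m\in\mathcal I_N$. Then there is a function $\tilde K$, arbitrarily close to $K$ in $L^\infty$ and satisfying (K) with the same $r_0,c_0,m$, which admits a bubbling sequence with $\dim\ker L_k>2N-3$ for all of its terms.
\end{theorem}

We decompose $L_k$ into discrete Fourier modes along the polygon and make use of the known elements of the kernel. These two ideas are due to Musso and Wei \cite{MW}, who treated sign-changing solutions for $K\equiv1$; see also \cite{AMW} and the recent work \cite{LS}. The difficulty is that the eigenvalues of the low modes are of size $\mu_k^{-m-2}$, whereas (K) determines the equation only up to $o(\mu_k^{-m})$. We pass to the Birman--Schwinger integral operator on a single sector. The difference between two Fourier modes of this operator involves only the interaction between distinct sectors, which can be computed with a small \emph{relative} error.

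For $N\ge4$, the mode of frequency $\theta\in(0,\pi]$ turns out to be degenerate, to leading order, exactly when $m$ equals
\begin{equation}\label{mfrak}
\mathfrak m(\theta)=\frac{N-2}{2\zeta(N-2)}\Bigl(\zeta(N-2)+g''(\theta)-\frac{N-2}{N-1}\frac{g'(\theta)^2}{g(\theta)}\Bigr),\quad g(\theta)=\sum_{n\ge1}\frac{1-\cos n\theta}{n^N}.
\end{equation}
The same combination of $g,g',g''$ occurs in \cite{MW}, where the inequality $\mathfrak m<\frac{N-2}2$ is a hypothesis. We prove that $\mathfrak m$ is strictly decreasing and that the closure of its range is $\mathcal I_N$.

Section~2 contains the proof of Theorem~\ref{th1}. In Section~3 we construct bubbling sequences and prove Theorem~\ref{th2}. The potential estimates and the analysis of the interaction sums are given in two appendices.

\section{The kernel and the Morse index of the solutions}

Write $\nu=N-2$ and $p=2^*-1$, and let $G(y)=a_N|y|^{-\nu}$ be the fundamental solution of $-\Delta$. Put $A=\int U^p$ and $B=a_NA^2$, and note that $a_NA=c_N$. Let
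\[
\psi_0=\partial_tU_{0,e^{-t}}\big|_{t=0},\qquad \psi_a=-\partial_aU,\quad a=1,\dots,N.
\]
Since $\int U_{x,e^{-t}}^p=Ae^{\nu t/2}$, we have
\begin{equation}\label{mom}
\int pU^{p-1}\psi_0=\frac\nu2A,\qquad \int pU^{p-1}\psi_a=0,\qquad\int pU^{p-1}\psi_az_a=A\quad(a\ge1).
\end{equation}
We shall use the following fact from \cite{BE,R}.

\smallskip
(S): The problem $-\Delta\phi=\lambda U^{p-1}\phi$ in $D^{1,2}(\R^N)$ has discrete spectrum. Its first eigenvalue is $1$, with eigenspace $\R U$. The second is $p$, with eigenspace spanned by $\psi_0,\dots,\psi_N$.
\smallskip

Given $r$ and $\mu$, we rescale by $v(y)=\mu^{-\nu/2}u(y/\mu)$ and $\kappa(y)=K(|y|/\mu)$. Then \eqref{eq} becomes
\begin{equation}\label{int}
v=G*(\kappa v^p).
\end{equation}
We drop the index $k$ and set
\[
R=\mu r,\quad q_j=\cR^j(Re_1),\quad D_j=|q_j-q_0|=2R\Bigl|\sin\frac{\pi j}k\Bigr|,\quad d=D_1,\quad\e=\sumj D_j^{-\nu},
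\]
\[
U_j=U(\cdot-q_j),\qquad W=\sum_jU_j,\qquad \Omega=\{y:|y-q_0|\le|y-q_j|\text{ for all }j\}.
\]
In the sector $\Omega$ we have $|y-q_j|\ge D_j/2$. Hence $U_j\le CD_j^{-\nu}$ for $j\neq 0$, and $W-U_0\le C\e$, in $\Omega$. We write $f\loc f_\infty$ if $f(q_0+\cdot)\to f_\infty$ locally uniformly as $k\to\infty$.

In view of Section~3, we allow $\kappa$ to depend on $k$ in a more general way. Along a sequence $k\to\infty$ we assume:
\begin{itemize}
\item[(H1)] $\e\sim R^{-m}$, with $m$ as in \eqref{range}.
\item[(H2)] $\kappa$ is radial, $0<\kappa\le C$, $|1-\kappa(q_0+z)|\le C\e(1+|z|)^m$, and $\e^{-1}(1-\kappa)\loc P(z_1)$ for a continuous function $P$.
\item[(H3)] $v\in H_s$ is continuous, $0<v\le CW$, $v\loc U$, and
\[
\int_{B_1(0)}\bigl(v(q_0+\cdot)-U\bigr)\psi_a=O(\e),\qquad a=0,1.
\]
\end{itemize}
By (H1), $R\to\infty$, $\e\to0$ and $d\to\infty$. Our basic estimate, proved in Appendix~A, is the following.

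\begin{lemma}\label{ltail}
Assume (H1), and let $\Omega_L=\Omega\setminus B_L(q_0)$ for $L\ge0$. There are numbers $\eta_L\le C(1+L)^{-2}+o(1)$ such that for all $x\in\R^N$ and all $j$,
\[
\int_{\Omega_L}W^p\le\eta_L,\qquad \int_{\Omega_L}G(x-\cR^jy)W^p(y)\,dy\le\eta_LU_j(x),\qquad G*(1_{\Omega_L}W^{p-1})\le\eta_L.
\]
Moreover, $(1+|y-q_0|)^2W^{p-1}\le C$ in $\Omega$.
\end{lemma}

In particular,
\begin{equation}\label{dom}
|f|\le CW^p\text{ in }\Omega\ \text{ and }\ f\loc f_\infty\qquad\Longrightarrow\qquad\int_\Omega f\to\int_{\R^N}f_\infty.
\end{equation}

Define
\[
\Phi_P(t,s)=\frac1{2^*}\int_{\R^N}P(z_1)\,U_{se_1,e^{-t}}^{2^*}(z)\,dz,\qquad F(t,s)=\Phi_P(t,s)-Be^{\nu t/2}.
\]
For $a,b\in\{0,1\}$, let $F_a$ and $F_{ab}$ be the derivatives of $F$ at $(0,0)$, where the index $0$ stands for $t$ and $1$ for $s$. The corresponding first derivatives of $U_{se_1,e^{-t}}$ are $\psi_0,\psi_1$, and we call its second derivatives $\psi_{ab}$. All of them are $O(U)$. Let $\Psi_a(y)=\sum_j\psi_a(\cR^{-j}y-q_0)$.

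\begin{lemma}\label{lexp}
Assume (H1)--(H3), and suppose that for some real numbers $b_0,b_1$,
\begin{equation}\label{proj}
v=G*(\kappa v^p)+b_0\Psi_0+b_1\Psi_1.
\end{equation}
Then $\sup_\Omega|v-U_0|\le C\e$ and
\begin{equation}\label{mult}
\e^{-1}b_a\int pU^{p-1}\psi_a^2\to F_a,\qquad a=0,1.
\end{equation}
Every subsequence has a further subsequence along which $\e^{-1}(v-U_0)\loc\phi$ for some bounded $\phi$. If $b_0=b_1=0$, then
\begin{equation}\label{second}
\int_{\R^N}\bigl(pPU^{p-1}-p(p-1)U^{p-2}\phi\bigr)\psi_a\psi_b=F_{ab},\qquad a,b\in\{0,1\}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{diff}
v-U_0=h+G*\bigl(1_\Omega\kappa(v^p-U_0^p)\bigr)+G*\bigl((1_\Omega\kappa-1)U_0^p\bigr)+b_0\Psi_0+b_1\Psi_1,
\end{equation}
where $h(x)=\sumj\int_\Omega G(x-\cR^jy)\kappa v^p(y)\,dy$. By Lemma~\ref{ltail}, $0\le h\le C\e$ in $\Omega$. By the same lemma, for bounded $|x-q_0|$ the $j$-th term of $h$ is $(a_NA+o(1))D_j^{-\nu}$, uniformly in $j$. Hence $h/\e\loc c_N$. Next, $|v^p-U_0^p|\le CW^{p-1}|v-U_0|$. Since $m<\nu$, and $U_0\le Cd^{-\nu}\le C\e$ outside $\Omega$, we also have
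\begin{equation}\label{kerr}
|1_\Omega\kappa-1|\,U_0^p\le C\e U_0^{p-1}\quad\text{in }\R^N,
\end{equation}
and $G*U^{p-1}$ is bounded.

Let $\Lambda=\e+\sup_\Omega|v-U_0|+|b_0|+|b_1|$. The functions $(v-U_0)/\Lambda$ and their Laplacians are bounded on each $B_L(q_0)$. So, along a subsequence, $(v-U_0)/\Lambda\loc\phi$, $\e/\Lambda\to\lambda$ and $b_a/\Lambda\to\hat b_a$. The third estimate of Lemma~\ref{ltail} allows us to pass to the limit in \eqref{diff}:
\begin{equation}\label{lim}
\phi=\lambda c_N+G*\bigl(pU^{p-1}\phi-\lambda PU^p\bigr)+\hat b_0\psi_0+\hat b_1\psi_1,\qquad|\phi|\le1.
\end{equation}
Multiply by $pU^{p-1}\psi_a$ and integrate. Since $G*(pU^{p-1}\psi_a)=\psi_a$, \eqref{mom} gives
\begin{equation}\label{bhat}
\hat b_a\int pU^{p-1}\psi_a^2=\lambda F_a.
\end{equation}

Suppose that $\lambda=0$. Then $\hat b_a=0$ and $\phi=G*(pU^{p-1}\phi)$. Iterating this equation gives $|\phi|\le CU$, so $\phi\in D^{1,2}(\R^N)$. By (S) and evenness, $\phi$ is a combination of $\psi_0$ and $\psi_1$, and the last condition in (H3) gives $\phi=0$. Now \eqref{diff} yields $\sup_\Omega|v-U_0|\le(C\eta_L+o(1))\Lambda$ for each fixed $L$. Thus $\Lambda=o(\Lambda)$, which is absurd. Therefore $\Lambda\le C\e$, and \eqref{mult} follows from \eqref{bhat}.

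After division by $\lambda$, we may take $\lambda=1$ in \eqref{lim}. If $b_0=b_1=0$, we multiply \eqref{lim} by $pU^{p-1}\psi_{ab}+p(p-1)U^{p-2}\psi_a\psi_b$ and integrate. This function is a second derivative of $U_{se_1,e^{-t}}^p$. So its convolution with $G$ is $\psi_{ab}$, and its integral is $\frac{\nu^2}4A\delta_{a0}\delta_{b0}$. We obtain
\[
\int p(p-1)U^{p-2}\phi\psi_a\psi_b=\frac{\nu^2}4B\delta_{a0}\delta_{b0}-\int PU^p\psi_{ab},
\]
which is equivalent to \eqref{second}.
\end{proof}

For the rest of this section, (H1)--(H3) hold and $v$ solves \eqref{int}. By \eqref{mult},
\begin{equation}\label{bal}
\partial_t\Phi_P(0,0)=\frac{\nu B}2.\qquad\text{We put}\quad\hat m=\frac{\partial_t^2\Phi_P(0,0)}{\partial_t\Phi_P(0,0)}.
\end{equation}

Let $V=p\kappa v^{p-1}$ and $T\xi=G*(V\xi)$. Since $0<V\in L^{N/2}$, the operator $T$ is compact, positive and self-adjoint on both $D^{1,2}(\R^N)$ and $L^2(\R^N,Vdy)$, with the same eigenfunctions. The linearized operator $-\Delta-V$ is represented on $D^{1,2}(\R^N)$ by $I-T$.

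Let $\theta_\ell=2\pi\ell/k$ for $-k/2<\ell\le k/2$. The complex space $L^2(\R^N,Vdy)$ is the orthogonal sum of the $T$-invariant subspaces $\{\xi\circ\cR=e^{i\theta}\xi\}$, $\theta=\theta_\ell$. By restriction, each of them is identified with
\[
\mathcal H=L^2(\Omega,Vdy),\qquad\langle f_1,f_2\rangle=\int_\Omega Vf_1\bar f_2,
\]
and $T$ becomes
\[
T_\theta=\sum_je^{ij\theta}S_j,\qquad S_jf(x)=\int_\Omega\Gamma_j(x,y)V(y)f(y)\,dy,\qquad\Gamma_j(x,y)=G(x-\cR^jy).
\]
Complex conjugation intertwines $T_\theta$ and $T_{-\theta}$, so we only consider $0\le\theta\le\pi$. All estimates below are uniform in $\theta$.

We use the test functions
\[
Z_0=\psi_0(\cdot-q_0),\qquad Z_1=\psi_1(\cdot-q_0),\qquad Z_2=-R^{-1}X_{12}v,
\]
\[
Z_a=-R^{-1}(X_{1a}v+iX_{2a}v),\quad a=3,\dots,N.
\]
For $y\in\Omega$, we have $W\le CW(y)$ on the ball of radius $\frac12(1+|y-q_0|)$ about $y$. The interior gradient estimate on this ball and the last assertion of Lemma~\ref{ltail} give
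\begin{equation}\label{grad}
|\nabla v(y)|\le\frac{CW(y)}{1+|y-q_0|},\qquad y\in\Omega.
\end{equation}
Also $\nabla v\loc\nabla U$ by elliptic estimates. Thus $Z_a\loc\psi_a$ for all $a$, and
\[
|Z_a|\le CW/\rho\ \text{ in }\Omega\ \text{ for }a\ge2,\qquad\text{where }\rho(y)=\min\{1+|y-q_0|,R\}.
\]
Every rotation of $v$ solves \eqref{int}. Differentiating, as \eqref{grad} permits, we find $TX_{ab}v=X_{ab}v$. Since $Z_2\circ\cR=Z_2$ and $Z_a\circ\cR=e^{i\theta_1}Z_a$ for $a\ge3$, this means that $T_0Z_2=Z_2$ and $T_{\theta_1}Z_a=Z_a$. Hence we have the exact identities
\begin{equation}\label{exact}
\begin{split}
(I-T_\theta)Z_2&=\sumj(1-e^{ij\theta})S_jZ_2,\\
(I-T_\theta)Z_a&=\sumj(e^{ij\theta_1}-e^{ij\theta})S_jZ_a,\quad a\ge3,
\end{split}
\end{equation}
in which $S_0$ does not appear.

Let $f$ be a real function on $\Omega$, depending on $k$, with $f\loc f_\infty$. We say that $f$ has \emph{order $0$} if $|f|\le CW$, and then we put $\mathcal D_f=\int pU^{p-1}f_\infty$. We say that $f$ has \emph{order $1$} if $|f|\le CW/\rho$ and $f$ is odd in a variable $y_a$, $a\ge2$, and then we put $\mathcal D_f=\bigl(\int pU^{p-1}f_\infty z_a\bigr)\partial_a$.

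\begin{lemma}\label{lmulti}
Let $f_1,f_2$ have orders $\iota_1,\iota_2\in\{0,1\}$. Then, uniformly in $j\ne0$,
\begin{equation}\label{point}
|S_jf_2|\le CD_j^{-\iota_2}U_j\quad\text{in }\Omega,
\end{equation}
and
\begin{equation}\label{pair}
\langle S_jf_2,f_1\rangle=\mathcal D_{f_1}^x\mathcal D_{f_2}^y\Gamma_j(q_0,q_0)+o\bigl(D_j^{-\nu-\iota_1-\iota_2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The reflections in $y_2,\dots,y_N$ preserve $\Omega$, $V$, $W$ and $q_0$. If $\iota_1=1$ and $f_1$ is odd under the reflection $\sigma$, we may therefore replace $\Gamma_j(x,y)$ in $\langle S_jf_2,f_1\rangle$ by $\frac12(\Gamma_j(x,y)-\Gamma_j(\sigma x,y))$. We do the same in $y$ if $\iota_2=1$. Call the resulting kernel $\Gamma_j^-$, and let $\Gamma_j^+$ be the kernel obtained with sums in place of differences. We claim that
\begin{equation}\label{kern}
|\Gamma_j^-(x,y)|\le C\Bigl(\frac{\rho(x)}{D_j}\Bigr)^{\iota_1}\Bigl(\frac{\rho(y)}{D_j}\Bigr)^{\iota_2}\Gamma_j^+(x,y),\qquad x,y\in\Omega.
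\end{equation}
If $|x-q_0|\ge D_j/8$, then $\rho(x)\ge D_j/8$, and we simply bound the difference in $x$ by the sum. If $|x-q_0|<D_j/8$, then $|x-\sigma x|\le2\rho(x)$. Moreover, for all $x'\in[x,\sigma x]$ and $y'\in\Omega$,
\[
|x'-\cR^jy'|\sim|q_0-\cR^jy'|\ge D_j/2.
\]
The same alternatives hold in $y$. So \eqref{kern} follows from the mean value theorem, applied in those antisymmetrized variables that lie in $B_{D_j/8}(q_0)$.

Estimate \eqref{point} follows from \eqref{kern} with $\iota_1=0$ and Lemma~\ref{ltail}. Next, \eqref{kern} gives
\[
D_j^{\nu+\iota_1+\iota_2}\bigl|\Gamma_j^-(x,y)\,(Vf_1)(x)\,(Vf_2)(y)\bigr|\le CD_j^\nu\,\Gamma_j^+(x,y)W^p(x)W^p(y).
\]
By Lemma~\ref{ltail}, the integral of the right side over $(\Omega_L\times\Omega)\cup(\Omega\times\Omega_L)$ is at most $C\eta_L$. On $B_L(q_0)\times B_L(q_0)$ we use Taylor's formula for $\Gamma_j^-$. Its remainder is at most $C_LD_j^{-\nu-\iota_1-\iota_2-1}$, and $D_j\ge d\to\infty$. Letting $k\to\infty$ and then $L\to\infty$, we obtain \eqref{pair}.
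\end{proof}

Define
\begin{equation}\label{sums}
\begin{gathered}
\alpha(\theta)=\sumj\frac{1+\cos j\theta}{D_j^{\nu}},\qquad
\beta(\theta)=\sumj\frac{\sin(|j|\theta)\cos\frac{\pi j}k}{D_j^{\nu+1}},\qquad
\gamma(\theta)=\sumj\frac{1-\cos j\theta}{D_j^{\nu+2}},\\
m_k(\theta)=\frac\nu{2\e}\Bigl(\alpha(\theta)-\frac\nu{\nu+1}\frac{\beta(\theta)^2}{\gamma(\theta)}\Bigr)\quad(\theta\ne0).
\end{gathered}
\end{equation}
Note that $0\le\alpha\le2\e$, $\beta^2\le2\e\gamma$ and
\begin{equation}\label{g1}
\gamma(\theta_1)=\frac\e{2R^2}.
\end{equation}
Put $\e_0=\e_1=\e$ and $\e_a=\gamma(\theta)+\gamma(\theta_1)$ for $a\ge2$.

\begin{lemma}\label{lmat}
For $0\le a\le N$ we have $\|(I-T_\theta)Z_a\|^2=o(\e_a)$. Up to errors $o(\sqrt{\e_a\e_b})$, the entries $Q_{ab}=\langle(I-T_\theta)Z_b,Z_a\rangle$ with $a\le b$ are
\begin{gather*}
Q_{00}=\frac{\nu B}2\Bigl(\hat m\e-\frac\nu2\alpha(\theta)\Bigr),\qquad Q_{01}=\e F_{01},\qquad Q_{11}=\e F_{11},\\
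Q_{02}=\frac{i\nu^2B}2\beta(\theta),\qquad Q_{22}=-\nu(\nu+1)B\gamma(\theta),\\
Q_{aa}=\nu B\bigl(\gamma(\theta)-\gamma(\theta_1)\bigr),\quad a\ge3,
\end{gather*}
and zero in the remaining cases.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $a,b\in\{0,1\}$. In $\Omega$,
\[
(I-S_0)Z_b=G*\bigl((pU_0^{p-1}-1_\Omega V)Z_b\bigr).
\]
We have $|v^{p-1}-U_0^{p-1}|U_0\le CW^{p-1}|v-U_0|$. For $p\ge2$ this is the mean value theorem, and for $p<2$ it follows from $|x^{p-1}-1|\le|x-1|$. By Lemma~\ref{lexp} and \eqref{kerr},
\[
\bigl|(pU_0^{p-1}-1_\Omega V)Z_b\bigr|\le C\e\bigl(U_0^{p-1}+1_\Omega W^{p-1}\bigr).
\]
Hence Lemma~\ref{ltail} gives $|(I-S_0)Z_b|\le C\e$. It also gives, along a subsequence as in Lemma~\ref{lexp},
\[
\e^{-1}(I-S_0)Z_b\loc G*\bigl((pPU^{p-1}-p(p-1)U^{p-2}\phi)\psi_b\bigr).
\]
By \eqref{dom} and \eqref{second},
\begin{equation}\label{self}
\langle(I-S_0)Z_b,Z_a\rangle=\e F_{ab}+o(\e).
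\end{equation}
As $F_{ab}$ does not depend on the subsequence, this holds along the whole sequence. We also have $|(I-S_0)Z_b|\le CW$. So, by \eqref{dom},
\begin{equation}\label{selfn}
\|(I-S_0)Z_b\|^2\le C\e\int_\Omega W^{p-1}\min\{\e,W\}=o(\e).
\end{equation}

\textbf{Step 2.} Let $f$ have order $\iota$, and let $w_j\in\mathbb C$. By \eqref{point} and the Cauchy--Schwarz inequality,
\[
\Bigl|\sumj w_jS_jf\Bigr|^2\le C(W-U_0)\sumj|w_j|^2D_j^{-\nu-2\iota}\quad\text{in }\Omega.
\]
Since $\int_\Omega V(W-U_0)\to0$ by \eqref{dom}, we get
\[
\Bigl\|\sumj w_jS_jf\Bigr\|^2=o\Bigl(\sumj|w_j|^2D_j^{-\nu-2\iota}\Bigr).
\]
Now $Z_0,Z_1$ have order $0$, and the real and imaginary parts of $Z_a$, $a\ge2$, have order $1$. Together with \eqref{selfn} and \eqref{exact}, this proves the first assertion.

\textbf{Step 3.} Direct differentiation gives, at $(q_0,q_0)$,
\begin{gather*}
\partial_{y_2}\Gamma_j=-a_N\nu\operatorname{sgn}(j)\cos\tfrac{\pi j}k\,D_j^{-\nu-1},\qquad
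\partial_{x_a}\partial_{y_a}\Gamma_j=a_N\nu D_j^{-\nu-2}\quad(a\ge3),\\
\partial_{x_2}\partial_{y_2}\Gamma_j=-a_N\nu\bigl(\nu+1-\nu\sin^2\tfrac{\pi j}k\bigr)D_j^{-\nu-2}.
\end{gather*}
So \eqref{pair} and \eqref{mom} yield, for $a,b\in\{0,1\}$,
\begin{align*}
\langle S_jZ_b,Z_a\rangle&=\bigl(\tfrac{\nu^2}4B\delta_{a0}\delta_{b0}+o(1)\bigr)D_j^{-\nu},\\
\langle S_jZ_2,Z_a\rangle&=\bigl(-\tfrac{\nu^2}2B\delta_{a0}\operatorname{sgn}(j)\cos\tfrac{\pi j}k+o(1)\bigr)D_j^{-\nu-1},\\
\langle S_jZ_2,Z_2\rangle&=-\nu B\bigl(\nu+1-\nu\sin^2\tfrac{\pi j}k+o(1)\bigr)D_j^{-\nu-2}.
\end{align*}
The first line, \eqref{self} and \eqref{bal} give $Q_{00}$, $Q_{01}$ and $Q_{11}$. The second line and \eqref{exact} give $Q_{02}$ and $Q_{12}$, because
\[
\sumj|1-e^{ij\theta}|D_j^{-\nu-1}\le\sqrt{2\e\gamma(\theta)}.
\]
Since $Q_{22}$ and $\langle S_jZ_2,Z_2\rangle$ are real, \eqref{exact} gives $Q_{22}=\sumj(1-\cos j\theta)\langle S_jZ_2,Z_2\rangle$. By Lemma~\ref{lgamma}, the term $\sin^2\frac{\pi j}k$ contributes $o(\gamma(\theta))$ to this sum. This gives $Q_{22}$.

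\textbf{Step 4.} Let $a\ge3$. The reflection in $y_a$ commutes with $T_\theta$, so $Q_{ab}=0$ for $b\ne a$. By \eqref{grad}, the function $R\operatorname{Im}Z_a=-X_{2a}v$ has order $0$. Its limit is $X_{2a}U=0$. Using \eqref{pair} and $D_j\le2R$, we find
\[
\operatorname{Re}\langle S_jZ_a,Z_a\rangle=(\nu B+o(1))D_j^{-\nu-2},\qquad
\operatorname{Im}\langle S_jZ_a,Z_a\rangle=o\bigl(R^{-1}D_j^{-\nu-1}\bigr).
\]
As $Q_{aa}$ is real, \eqref{exact} gives
\[
Q_{aa}=\sumj(\cos j\theta_1-\cos j\theta)\operatorname{Re}\langle S_jZ_a,Z_a\rangle-\sumj(\sin j\theta_1-\sin j\theta)\operatorname{Im}\langle S_jZ_a,Z_a\rangle.
\]
The first sum is $\nu B(\gamma(\theta)-\gamma(\theta_1))+o(\e_a)$. The second is $o(\e_a)$, since by \eqref{g1}
\[
R^{-1}\sumj|\sin j\theta|D_j^{-\nu-1}\le R^{-1}\sqrt{2\e\gamma(\theta)}=2\sqrt{\gamma(\theta_1)\gamma(\theta)},
\]
and likewise with $\theta_1$ in place of $\theta$.
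\end{proof}

Let $n^-(\theta)$ and $n^0(\theta)$ be the numbers of negative and of zero eigenvalues of $I-T_\theta$, counted with multiplicity.

\begin{proposition}\label{pcount}
Suppose in addition that $P$ is even, $\partial_s^2\Phi_P(0,0)>0$ and $\hat m<\nu$. Fix $\delta>0$. Then the following hold for large $k$.
\begin{itemize}
\item[(a)] $n^-(0)=N$, and the kernel of $I-T_0$ is spanned by $Z_2$.
\item[(b)] Let $\theta_1\le\theta\le\pi$ and $|\hat m-m_k(\theta)|\ge\delta$. Then $n^-(\theta)=2$ if $\hat m>m_k(\theta)$, and $n^-(\theta)=3$ otherwise. Moreover $n^0(\theta)=0$, except that for $\theta=\theta_1$ the kernel has the basis $Z_3,\dots,Z_N$.
\item[(c)] In (a) and (b), the nonzero eigenvalues of $I-T_\theta$ have modulus at least $c\gamma(\theta_1)$. The operator $I-T_0$ has an eigenvalue in $[-C\gamma(\theta_1),0)$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $J:\mathcal H\to L^2(\R^N)$ be the isometry $Jf=(1_\Omega V^{1/2}f)(q_0+\cdot)$, and let $V_\infty=pU^{p-1}$. By Lemma~\ref{ltail}, $T_0W\le CW$ and $T_0(1_{\Omega_L}W)\le C\eta_LW$. Since $|T_\theta f|\le T_0|f|$, Schur's test gives
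\[
\|1_{\Omega_L}T_\theta\|=\|T_\theta1_{\Omega_L}\|\le C\eta_L^{1/2}.
\]
On $B_L(q_0)\times B_L(q_0)$ we have $\sumj\Gamma_j\le C\e$, and $V\loc V_\infty$. Hence $JT_\theta J^*$ converges in norm to the operator $f\mapsto V_\infty^{1/2}G*(V_\infty^{1/2}f)$. By Lemma~\ref{ltail}, we also have $JU_0\to V_\infty^{1/2}U$ and $JZ_a\to V_\infty^{1/2}\psi_a$ in $L^2$.

Write $Q(f)=\langle(I-T_\theta)f,f\rangle$. It follows from (S) that $(I-T_\theta)U_0=(1-p)U_0+o(1)$ in $\mathcal H$, and that
\[
Q(f)\ge c\|f\|^2\quad\text{for }f\in E:=\{U_0,Z_0,\dots,Z_N\}^\perp.
\]
Every $f\in\mathcal H$ has a unique decomposition
\[
f=\xi_*U_0+\sum_{a=0}^N\xi_a\e_a^{-1/2}Z_a+f^\perp,\qquad f^\perp\in E.
\]
Set $[f]^2=|\xi_*|^2+\sum|\xi_a|^2+\|f^\perp\|^2$ and $\tilde Q_{ab}=Q_{ab}/\sqrt{\e_a\e_b}$. The first assertion of Lemma~\ref{lmat} controls the mixed terms, so
\begin{equation}\label{form}
Q(f)=(1-p)\|U_0\|^2|\xi_*|^2+\sum_{a,b}\tilde Q_{ab}\bar\xi_a\xi_b+Q(f^\perp)+o(1)[f]^2.
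\end{equation}

\textbf{Step 2.} By Lemma~\ref{lmat}, the Hermitian matrix $\tilde Q$ is bounded. Since $P$ is even, $F_{01}=0$. So, up to $o(1)$, $\tilde Q$ is block diagonal with blocks $\{0,2\},\{1\},\{3\},\dots,\{N\}$, and $\tilde Q_{11}\to F_{11}>0$.

If $\theta=0$, then $Z_2$ is in the kernel, $\tilde Q_{00}\to\frac{\nu B}2(\hat m-\nu)<0$, and $\tilde Q_{aa}\to-\nu B$ for $a\ge3$.

Let $\theta\ge\theta_1$. By Lemma~\ref{lgamma}, $\gamma(\theta)\ge3\gamma(\theta_1)$ if $\theta\ge\theta_2$. Thus for $a\ge3$ we have $\tilde Q_{aa}\ge c$ if $\theta\ge\theta_2$, while $Z_a$ is in the kernel if $\theta=\theta_1$. Moreover, $\e_2\sim\gamma(\theta)$, $\tilde Q_{22}\le-c$, and
\[
Q_{00}Q_{22}-|Q_{02}|^2=-\frac{\nu^2(\nu+1)B^2}2\,\e\gamma(\theta)\bigl(\hat m-m_k(\theta)+o(1)\bigr).
\]
Under the assumption in (b), the eigenvalues of the block $\{0,2\}$ of $\tilde Q$ are therefore bounded away from zero. Exactly one is negative if $\hat m>m_k(\theta)$, and both are negative otherwise.

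\textbf{Step 3.} Let $\mathcal Z$ be the span of the kernel elements $Z_a$ named in Step~2, and let $\mathcal H'$ be the subspace where the corresponding $\xi_a$ vanish. Then $\mathcal H=\mathcal Z\oplus\mathcal H'$, and $Q(f)$ depends only on the component of $f$ in $\mathcal H'$. By \eqref{form} and Step~2, $\mathcal H'$ is the direct sum of a subspace where $Q\le-c[\,\cdot\,]^2$ and a subspace where $Q\ge c[\,\cdot\,]^2$. Counting $\xi_*$, the first has dimension $N$ in case (a), and $2$ or $3$ in case (b). This proves (a) and (b).

Since $\e_a\ge\gamma(\theta_1)$ for all $a$, we have $\gamma(\theta_1)\|f\|^2\le C[f]^2$. Let $\sigma=c'\gamma(\theta_1)$ with $c'>0$ small. Then both forms $Q\pm\sigma\|\cdot\|^2$ have index $n^-(\theta)$ on $\mathcal H'$. Hence, on $\mathcal H$, the index of $Q+\sigma\|\cdot\|^2$ is at least $n^-(\theta)$, and that of $Q-\sigma\|\cdot\|^2$ is at most $n^-(\theta)+n^0(\theta)$. So $I-T_\theta$ has no nonzero eigenvalue in $(-\sigma,\sigma)$.

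Finally, let $\theta=0$. On the invariant subspace of functions odd in $y_3$, \eqref{form} gives $Q(f)\ge-C|\xi_3|^2\ge-C\gamma(\theta_1)\|f\|^2$, while $Q(Z_3)<0$. This completes the proof of (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
It suffices to show that every subsequence has a further subsequence for which the conclusions hold. By \eqref{par}, (H1) holds, and we may assume that $c_0\mu^{-m}/\e\to c>0$. By (K), $|K(r)-1|\le C|r-r_0|^m$ for all $r$. Together with \eqref{K} and \eqref{par}, this gives (H2) with $P=c|\cdot|^m$.

To arrange (H3), consider the maps
\[
(t,s)\mapsto\Bigl(\int_{B_1(0)}\bigl(e^{\nu t/2}v(q_0+se_1+e^tz)-U(z)\bigr)\psi_a(z)\,dz\Bigr)_{a=0,1}.
\]
They converge locally uniformly to a smooth map with a non-degenerate zero at the origin. By degree theory they have zeros $(t_k,s_k)\to0$. We replace $(r_k,\mu_k)$ by $(r_k+s_k/\mu_k,e^{-t_k}\mu_k)$. This preserves \eqref{par}, \eqref{bub} and $P$, and it gives (H3).

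Since $\Phi_P(t,0)=e^{mt}\Phi_P(0,0)$, we have $\hat m=m<\nu$. Also,
\begin{equation}\label{ss}
\partial_s^2\Phi_P(0,0)=-\frac{cm}{2^*}\int|z_1|^{m-1}\operatorname{sgn}(z_1)\,\partial_1(U^{2^*})>0.
\end{equation}
By Lemmas~\ref{llim} and \ref{lmono}, $\operatorname{dist}(m_k(\theta),\mathcal I_N)\to0$ uniformly in $\theta\in[\theta_1,\pi]$. As $m\notin\mathcal I_N$, Proposition~\ref{pcount} applies to every mode.

Only the modes $0$ and $\pm\theta_1$ contribute to the kernel, which gives (i). The Morse index is $N+2(k-1)$ if $m>\max\mathcal I_N$, and $N+3(k-1)$ if $m<\min\mathcal I_N$. This is (ii). The infimum in (iii) is the least modulus of a nonzero eigenvalue of $I-T$, and $\gamma(\theta_1)\sim\mu^{-m-2}$ by \eqref{g1}. So (iii) follows from (c).
\end{proof}

\section{Construction of degenerate solutions}

We begin with a finite dimensional reduction. It follows the scheme of \cite{WY}, but Lemma~\ref{ltail} allows us to use $W$ itself as the weight. Let $\mathcal X$ be the space of continuous $\omega\in H_s$ with $\|\omega\|_*=\sup|\omega|/W<\infty$. We impose the conditions
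\begin{equation}\label{orth}
\int_{B_1(0)}\omega(q_0+\cdot)\psi_a=0,\qquad a=0,1.
\end{equation}

\begin{lemma}\label{lred}
Assume (H1), and let $\kappa$ be radial with $0<\kappa\le C$ and $\kappa\loc1$. There is $c\in(0,\frac12)$ such that for large $k$ there is a unique $(\omega,b_0,b_1)\in\mathcal X\times\R^2$ with $\|\omega\|_*\le c$ for which \eqref{orth} holds and $v=W+\omega$ solves \eqref{proj}. Moreover, $\|\omega\|_*\to0$, and $v$ satisfies (H3).
\end{lemma}

\begin{proof}
By Lemma~\ref{ltail}, for $f\in H_s$ with $|f|\le W^p$ we have
\begin{equation}\label{star}
\|G*f\|_*\le C,\qquad\text{and}\qquad\|G*f\|_*\to0\ \text{ if }f\loc0.
\end{equation}
For $h\in\mathcal X$, consider the problem
\[
\omega-G*(pW^{p-1}\omega)-b_0\Psi_0-b_1\Psi_1=h,\qquad\omega\text{ satisfies \eqref{orth}}.
\]
We claim that $\|\omega\|_*+|b_0|+|b_1|\le C\|h\|_*$ for large $k$. Otherwise, along a sequence, the left side equals $1$ and $\|h\|_*\to0$. As $\Delta(\omega-h)$ is bounded, we may assume that $\omega\loc\phi$ and $b_a\to\hat b_a$, where \eqref{lim} holds with $\lambda=0$. As in Lemma~\ref{lexp}, $\hat b_a=0$ and $\phi=0$. Then \eqref{star} gives $\|\omega\|_*\to0$, a contradiction. For fixed $k$, the map $\omega\mapsto G*(W^{p-1}\omega)$ is compact on $\mathcal X$, because $W^p=O(|y|^{-N-2})$ at infinity. By the Fredholm alternative, the linear problem is uniquely solvable.

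Equation \eqref{proj} is this problem with
\[
h=\mathcal N(\omega):=G*\Bigl(\kappa(W+\omega)^p-\sum_jU_j^p-pW^{p-1}\omega\Bigr).
\]
By \eqref{star}, $\|\mathcal N(0)\|_*\to0$. The Lipschitz constant of $\mathcal N$ on $\{\|\omega\|_*\le c\}$ is at most
\[
C\bigl\|G*\bigl((|\kappa-1|+c)W^p\bigr)\bigr\|_*\le Cc+o(1).
\]
For small $c$, the contraction mapping theorem gives a unique solution, and $\|\omega\|_*\to0$. Finally, (H3) follows from \eqref{orth} and $W-U_0\le C\e$ in $\Omega$.
\end{proof}

Let $K$ satisfy (K). Define $c_*$, and then $\bar\mu=\bar\mu_k$ and $\bar\e=\bar\e_k$, by
\[
\frac{mc_*}{2^*}\int|z_1|^mU^{2^*}=\frac{\nu B}2,\qquad
\bar\e=\sumj\Bigl|2\bar\mu r_0\sin\frac{\pi j}k\Bigr|^{-\nu}=\frac{c_0}{c_*}\bar\mu^{-m}.
\]
Choose an even function $\chi\in C_c^\infty(\R\setminus\{0\})$ with
\[
\partial_t\Phi_\chi(0,0)=0,\qquad\partial_t^2\Phi_\chi(0,0)=\frac{\nu B}2.
\]
This is possible because the two functionals of $\chi$ are given by even continuous densities on $\R$ which are linearly independent. Indeed, on $|\cdot|^n$, $0<n<1$, the ratio of the second functional to the first is $n$. Put
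\[
P_\delta=c_*|\cdot|^m+\delta\chi,\qquad E_\delta(t,s)=\Phi_{P_\delta}(t,s)-\frac B2e^{\nu t}.
\]
For $P=P_\delta$ we have $\hat m=m+\delta$. The origin is a critical point of $E_\delta$, and the Hessian there is diagonal, with entries $\frac{\nu B}2(m+\delta-\nu)$ and $\partial_s^2\Phi_{P_\delta}(0,0)$. By \eqref{ss}, there is $\delta_0>0$ such that for $|\delta|\le\delta_0$ the first entry is negative and the second is positive. By Taylor's formula, there is $\tau_0>0$ such that on $\mathcal B=[-\tau_0,\tau_0]^2$, for $|\delta|\le\delta_0$,
\begin{equation}\label{sign}
t\,\partial_tE_\delta<0\ \text{ if }|s|\le|t|\ne0,\qquad s\,\partial_sE_\delta>0\ \text{ if }|t|\le|s|\ne0.
\end{equation}
In particular, the origin is the only critical point of $E_\delta$ in $\mathcal B$.

For $M$ large, $k\ge M$ and $|\delta|\le\delta_0$, let $\mathcal K(k,M,\delta)$ be the set of measurable functions $\tilde K$ such that
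\begin{gather*}
|\tilde K(r)-K(r)|\le\min\bigl\{\tfrac12K(r),|r-r_0|^m\bigr\}\quad\text{for all }r,\\
(K-\tilde K)(r_0+\sigma/\bar\mu)=\delta\bar\e\chi(\sigma)\quad\text{for }M^{-1}\le|\sigma|\le M.
\end{gather*}
Given such a $\tilde K$ and $(t,s)\in\mathcal B$, we apply Lemma~\ref{lred} with
\[
\mu=e^{-t}\bar\mu,\qquad r=r_0+s/\bar\mu,\qquad\kappa(y)=\tilde K(|y|/\mu).
\]
Its hypotheses hold uniformly, so $v,b_0,b_1$ are defined for all large $k$. For fixed $k$ they depend continuously on $(t,s,\tilde K)\in\mathcal B\times L^\infty$. Indeed, in the original variables $\mathcal X$ is a fixed space, and the contraction depends continuously on these data.

\begin{lemma}\label{lb}
Let $k\ge M\to\infty$, $\delta\to\delta'$, $(t,s)\to(t',s')$ in $\mathcal B$, and $\tilde K\in\mathcal K(k,M,\delta)$. Then $b_0/\e$ and $b_1/\e$ converge to positive multiples of $\partial_tE_{\delta'}(t',s')$ and $\partial_sE_{\delta'}(t',s')$, respectively. If $b_0=b_1=0$ along the sequence, then $(t',s')=(0,0)$, and (H1)--(H3) hold with $P=P_{\delta'}$.
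\end{lemma}

\begin{proof}
We have $\bar\e^{-1}\bigl(1-\tilde K(r_0+\sigma/\bar\mu)\bigr)\to P_{\delta'}(\sigma)$ locally uniformly, and $\e/\bar\e\to e^{\nu t'}$. So (H2) holds with $P(z_1)=e^{-\nu t'}P_{\delta'}(s'+e^{t'}z_1)$. For this $P$,
\[
\Phi_P(t,s)=e^{-\nu t'}\Phi_{P_{\delta'}}(t'+t,s'+e^{t'}s).
\]
Hence $F_0=e^{-\nu t'}\partial_tE_{\delta'}(t',s')$ and $F_1=e^{(1-\nu)t'}\partial_sE_{\delta'}(t',s')$. The lemma follows from \eqref{mult} and \eqref{sign}.
\end{proof}

By Lemma~\ref{lb}, \eqref{sign} and compactness, there is $M_0$ such that for $k\ge M\ge M_0$, $|\delta|\le\delta_0$, $\tilde K\in\mathcal K(k,M,\delta)$ and $(t,s)\in\mathcal B$,
\begin{equation}\label{bsign}
t\,b_0<0\ \text{ if }|t|=\tau_0,\qquad s\,b_1>0\ \text{ if }|s|=\tau_0.
\end{equation}

\begin{proposition}\label{pex}
If $K$ satisfies (K), then there is a bubbling sequence $(u_k)$ defined for all large $k$.
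\end{proposition}

\begin{proof}
We have $K\in\mathcal K(k,k,0)$. By \eqref{bsign} and the Poincar\'e--Miranda theorem, $b_0=b_1=0$ at some $(t_k,s_k)\in\mathcal B$. The corresponding $v$ solves \eqref{int}, and it lies in $D^{1,2}(\R^N)$ because $v\le CW$. By Lemma~\ref{lb}, $(t_k,s_k)\to0$. Hence \eqref{par} and \eqref{bub} hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
\textbf{Step 1.} Since $m\in\mathcal I_N$, Lemmas~\ref{llim} and \ref{lmono} provide frequencies $\theta^{(k)}=\theta_{\ell_k}$, $2\le\ell_k\le k/2$, with $m_k(\theta^{(k)})\to m$. For $\tilde K$ and $(t,s)$ as above, let $\lambda$ be the third largest eigenvalue of the operator $T_{\theta^{(k)}}$ formed with $V=p\kappa v^{p-1}$. It is defined whether or not $b_0=b_1=0$. In the original variables, the potential depends continuously on $(t,s,\tilde K)$ in $L^{N/2}$. By the min-max principle, so does $\lambda$.

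Fix a sequence $\delta_n\in(0,\delta_0]$ with $\delta_n\to0$. We claim that for each $n$ there is $M_n\ge\max\{M_0,n\}$ such that, whenever $k\ge M_n$, $\delta=\pm\delta_n$, $\tilde K\in\mathcal K(k,M_n,\delta)$ and $(t,s)\in\mathcal B$,
\begin{equation}\label{lsign}
b_0=b_1=0\quad\Longrightarrow\quad\delta(1-\lambda)>0.
\end{equation}
If not, there are counterexamples with $k\ge M\to\infty$ and $\delta$ fixed. By Lemma~\ref{lb}, Proposition~\ref{pcount} applies to them, with $\hat m=m+\delta$. If $\delta>0$, it gives $n^-(\theta^{(k)})=2$ and $n^0(\theta^{(k)})=0$, so $\lambda<1$. If $\delta<0$, it gives $n^-(\theta^{(k)})=3$, so $\lambda>1$. This proves the claim. Increasing $M_n$, we may assume that $\chi$ is supported in $\{M_n^{-1}\le|\sigma|\le M_n\}$.

\textbf{Step 2.} Choose $k_n\ge M_n$ increasing so fast that the sets
\[
\bigl\{r:\ M_n^{-1}\le\bar\mu_{k_n}|r-r_0|\le M_n\bigr\}
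\]
are pairwise disjoint and lie in a prescribed small neighbourhood of $r_0$, on which $|r-r_0|^m\le\frac12K(r)$. Let
\[
\mathcal Q=\prod_{n\ge1}\bigl(\mathcal B\times[-\delta_n,\delta_n]\bigr)
\]
with the product topology. To a point $(t_n,s_n,\sigma_n)_{n\ge1}$ of $\mathcal Q$ we associate
\[
\tilde K(r)=K(r)-\sum_{n\ge1}\sigma_n\bar\e_{k_n}\chi\bigl(\bar\mu_{k_n}(r-r_0)\bigr).
\]
The terms have disjoint supports, and the $n$-th is bounded by $C\delta_n|r-r_0|^m$. We may assume that $C\delta_0\le1$. Then $\tilde K$ satisfies (K) with the same $r_0,c_0,m$, and it is as close to $K$ as we wish. It depends continuously in $L^\infty$ on the point of $\mathcal Q$, and it belongs to $\mathcal K(k_n,M_n,\sigma_n)$ for every $n$.

Let $b_{0,n},b_{1,n},\lambda_n$ be the quantities associated with $k_n$, $\tilde K$ and $(t_n,s_n)$. Consider the map from $\mathcal Q$ to itself whose $n$-th component is the nearest point projection of
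\[
(t_n+b_{0,n},\ s_n-b_{1,n},\ \sigma_n+\lambda_n-1)
\]
onto $\mathcal B\times[-\delta_n,\delta_n]$. It is continuous, so it has a fixed point by the Schauder--Tychonoff theorem.

At the fixed point, $|t_n|=\tau_0$ would force $t_nb_{0,n}\ge0$, and $|s_n|=\tau_0$ would force $s_nb_{1,n}\le0$. Both are excluded by \eqref{bsign}, so $b_{0,n}=b_{1,n}=0$. In the same way, \eqref{lsign} now excludes $|\sigma_n|=\delta_n$, so $\lambda_n=1$.

We have obtained solutions $u_{k_n}$ for one and the same function $\tilde K$. By Lemma~\ref{lb}, they form a bubbling sequence. For each $n$, the kernel of $L_{k_n}$ has a nonzero element of frequency $\theta^{(k_n)}\notin\{0,\pm\theta_1\}$. It also contains the functions \eqref{rot}, which involve only the frequencies $0,\pm\theta_1$ and are independent for large $n$. Discarding finitely many terms, we get $\dim\ker L_{k_n}>2N-3$ for all $n$.
\end{proof}

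\appendix

\section{The Newtonian potential on a sector}

For $t=1,2,4,\dots$, let
\[
\Omega(t)=\{y\in\Omega:t\le1+|y-q_0|<2t\},\qquad n(t)=\min\{k,1+t/d\}.
\]
On $\Omega(t)$ we have $|y_2|\le C\min\{t,(R+t)/k\}\le Ct/n(t)$. Hence, for all $x\in\R^N$,
\begin{equation}\label{slab}
|\Omega(t)|\le\frac{Ct^N}{n(t)},\qquad\int_{\Omega(t)}G(x-y)\,dy\le\frac{Ct^N}{n(t)}\,(t+|x-q_0|)^{-\nu}.
\end{equation}
For $|x-q_0|\ge4t$, the second bound follows from the first. Otherwise we drop the second coordinate in $|x-y|$, and use that the integral of $|z|^{2-N}$ over a ball of radius $6t$ in $\R^{N-1}$ is at most $Ct$.

\begin{proof}[Proof of Lemma~\ref{ltail}]
In $\Omega$ we have $|y-q_j|\ge\max\{|y-q_0|,D_j/2\}$. Thus on $\Omega(t)$,
\[
W\le Cw(t),\qquad w(t):=\sum_j(t+D_j)^{-\nu}.
\]
Since $\frac2\pi|j|d\le D_j\le|j|d$, we have $w(t)\ge c\,n(t)t^{-\nu}$. Put $e(t)=t^Nw(t)^p/n(t)$. Then $t^2w(t)^{p-1}\le Ce(t)$, and \eqref{slab} gives
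\[
\int_{\Omega(t)}W^p\le Ce(t),\qquad G*(1_{\Omega(t)}W^p)\le Ce(t)U_0,\qquad G*(1_{\Omega(t)}W^{p-1})\le Ce(t).
\]
The estimate for general $j$ is obtained from that for $j=0$ by a rotation. So all the assertions follow once we prove that, for $L\ge1$,
\begin{equation}\label{esum}
\sum_{t\ge L}e(t)\le CL^{-2}+o(1),
\end{equation}
where the sum is over dyadic $t$.

Let $N\ge4$. Then $w(t)\le Cn(t)t^{-\nu}$ and $p-1\le2$. Hence
\[
e(t)\le Ct^{-2}n(t)^2\le Ct^{-2}+C\min\{d^{-2},k^2t^{-2}\}.
\]
The sum of the last term over all dyadic $t$ is at most $Cd^{-2}\log R$. This tends to zero, since $d\sim R^{m/\nu}$ by (H1).

Let $N=3$. For $t\le R$ we have $w(t)\le t^{-1}+Cd^{-1}\log(2R/t)$ and $n(t)\sim1+t/d$. For $t\ge R$ we have $w(t)\le k/t$ and $n(t)\sim k$. Therefore
\[
e(t)\le Ct^{-2}+Ct^2d^{-4}\log^5\frac{2R}t\quad(t\le R),\qquad e(t)\le Ck^4t^{-2}\quad(t\ge R).
\]
So the sum in \eqref{esum} is at most $CL^{-2}+Ck^4R^{-2}$. By (H1) and \eqref{range}, $k\log k\sim R^{1-m}\le R^{1/2}$, and \eqref{esum} follows.
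\end{proof}

For $m=2$, the next result is contained in \cite[Lemma 2.1]{GMPY2}.

\begin{lemma}\label{lWY}
The solutions in Theorem A form a bubbling sequence.
\end{lemma}

\begin{proof}
We may assume that $1-\frac m\nu<\tau\le\frac\nu2$. By \eqref{WY}, $v\loc U$ and $v\le Cn(t)t^{-\nu/2-\tau}$ on $\Omega(t)$. As $d\sim R^{m/\nu}$ and $k\sim R^{1-m/\nu}$, we have $n(t)\le Ct^{1-m/\nu}$. Hence $v^{p-1}\le Ct^{-2-\sigma}$ on $\Omega(t)$, where $\sigma=\frac4\nu(\tau-1+\frac m\nu)>0$.

For each fixed $k$, iterating \eqref{int} gives $v=O(|y|^{-\nu})$ at infinity. So $M=\sup v/W$ is finite. Since $W\le Cn(t)t^{-\nu}$ on $\Omega(t)$, \eqref{slab} gives
\[
G*(1_{\Omega(t)}v^p)\le CMt^{-\sigma}U_0.
\]
We use this for $t\ge L$, and the bound $v\le C$ for $t<L$. Summing over $t$ and over the $k$ sectors, we get $M\le C_L+CL^{-\sigma}M$. Taking $L$ large gives $M\le C$.
\end{proof}

\section{The interaction sums}

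Here we study the quantities \eqref{sums} for $\theta=\theta_\ell$, $1\le\ell\le k/2$.

\begin{lemma}\label{lgamma}
For large $k$ we have $\gamma(\theta_\ell)\ge3\gamma(\theta_1)$ whenever $\ell\ge2$. Moreover, uniformly in $\ell\ge1$,
\[
\sumj(1-\cos j\theta_\ell)\sin^2\frac{\pi j}k\,D_j^{-\nu-2}=o(\gamma(\theta_\ell)).
\]
\end{lemma}

\begin{proof}
The weights $w_j=D_j^{-\nu}/\e$ have sum one and decrease with $|j|$. For each $\delta>0$, their sum over $|j|\ge\delta k$ tends to zero. We have
\[
\frac{\gamma(\theta_\ell)}{\gamma(\theta_1)}=\sumj w_j\frac{\sin^2(\pi j\ell/k)}{\sin^2(\pi j/k)},
\]
and the sum in the statement equals $\gamma(\theta_1)\sumj w_j\sin^2(\pi j\ell/k)$.

It suffices to treat the cases where $\ell$ is fixed and where $\ell\to\infty$. If $\ell$ is fixed, then $\gamma(\theta_\ell)/\gamma(\theta_1)\to\ell^2$, and the sum in the statement is $o(\gamma(\theta_1))$. In general, the indices $1\le|j|\le k/(2\ell)$ carry total weight at least $c/\ell$, and for them the quotient of squared sines is at least $4\ell^2/\pi^2$. Thus $\gamma(\theta_\ell)\ge c\ell\gamma(\theta_1)$, while the sum in the statement is at most $\gamma(\theta_1)$. This settles the case $\ell\to\infty$.
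\end{proof}

\begin{lemma}\label{llim}
Uniformly in $\theta=\theta_\ell$, we have $m_k(\theta)-\mathfrak m(\theta)\to0$ if $N\ge4$, and $m_k(\theta)\to\frac12$ if $N=3$.
\end{lemma}

\begin{proof}
We use $d/D_j=|j|^{-1}(1+O(j^2/k^2))$. If $N\ge4$, the $j$-th terms of $d^\nu\e$, $d^\nu\alpha$, $d^{\nu+1}\beta/\theta$ and $d^{\nu+2}\gamma/\theta^2$ are bounded by $C|j|^{-\nu}$, which is summable. So these four quantities differ by $o(1)$, uniformly in $\theta$, from
\[
2\zeta(\nu),\qquad2\bigl(\zeta(\nu)+g''(\theta)\bigr),\qquad2g'(\theta)/\theta,\qquad2g(\theta)/\theta^2.
\]
Since $g(\theta)\ge c\theta^2$, the claim follows.

Let $N=3$ and $\Lambda=\log(2\pi/\theta)$. We split the sums at $|j|=\pi/\theta$. For smaller $|j|$ we use Taylor's formula, with relative errors $O(j^2\theta^2)$ because $\theta\ge2\pi/k$. The larger $|j|$ contribute $O(1)$ to each of $d\sumj\cos(j\theta)/D_j$, $d^2\beta/\theta$ and $d^3\gamma/\theta^2$. For the first this follows by Abel summation, and for the other two by taking absolute values. We obtain
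\begin{gather*}
d\e=2\log k+O(1),\qquad d\alpha=2\log k+2\Lambda+O(1),\\
d^2\beta/\theta=2\Lambda+O(1),\qquad d^3\gamma/\theta^2=\Lambda+O(1).
\end{gather*}
Also $d^3\gamma/\theta^2\ge c$. Hence $d\beta^2/\gamma=4\Lambda+O(1)$, and $m_k(\theta)=\frac12+O(1/\log k)$.
\end{proof}

\begin{lemma}\label{lmono}
Let $N\ge4$. The function $\mathfrak m$ in \eqref{mfrak} is continuous and strictly decreasing on $(0,\pi]$, with $\mathfrak m(0+)=\frac\nu{\nu+1}$ and $\mathfrak m(\pi)=\nu2^{-\nu}$.
\end{lemma}

\begin{proof}
Continuity is clear. As $\theta\to0$, we have $g''\to\zeta(\nu)$ and $(g')^2/g\to2\zeta(\nu)$. At $\theta=\pi$, we have $g'=0$ and $\zeta(\nu)+g''=2^{1-\nu}\zeta(\nu)$. This gives the two values.

For $0<\theta<\pi$ and $t>0$, put $x=\sin^2\frac\theta2$ and $\sigma=\sinh^2\frac t2$. Summing geometric series, we find
\[
\sum_{n\ge1}e^{-nt}(1-\cos n\theta)=\frac{x\coth\frac t2}{2(\sigma+x)},\qquad
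\sum_{n\ge1}e^{-nt}\sin n\theta=\frac{\sqrt{x(1-x)}}{2(\sigma+x)}.
\]
Let
\[
Y_\theta(t)=\frac1{\sigma+1}-\frac x{\sigma+x}=\frac{1-x}{\sigma+x}\tanh^2\frac t2,\qquad
d\varpi=\frac{t^{\nu-1}\coth\frac t2}{2\Gamma(\nu)}\,dt,
\]
and $I_l=\int_0^\infty(t\coth\frac t2)^l\,Y_\theta\,d\varpi$. Using $n^{-a}=\Gamma(a)^{-1}\int_0^\infty t^{a-1}e^{-nt}dt$ with $a=\nu,\nu+1,\nu+2$, we obtain
\[
g''(\theta)-g''(\pi)=I_0,\qquad g'(\theta)\cot\frac\theta2=\frac{I_1}\nu,\qquad g(\theta)\cot^2\frac\theta2=\frac{I_2}{\nu(\nu+1)}.
\]
Therefore
\[
\frac{2\zeta(\nu)}\nu\bigl(\mathfrak m(\theta)-\mathfrak m(\pi)\bigr)=I_0-\frac{I_1^2}{I_2}=\min_{a\in\R}\int_0^\infty\Bigl(1-at\coth\frac t2\Bigr)^2Y_\theta(t)\,d\varpi.
\]
For each $t>0$, $Y_\theta(t)$ is positive and strictly decreasing in $\theta\in(0,\pi)$. Hence so is the minimum.
\end{proof}

\end{document}
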